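# Morse theory for vector-valued Lagrange multipliers and adiabatic limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a function $f$ and a map $\mu$ to $\mathbb R^k$ on a closed manifold, we study the integral Morse complex of $f(x)+\langle\eta,\mu(x)\rangle$ when the metric on the multipliers $\eta$ is scaled by $\lambda^{-2}$. For large $\lambda$ it is the Morse complex of $f|_{\mu^{-1}(0)}$, shifted by $k$. As $\lambda\to0$, orbits converge to fast-slow orbits. We prove that the signed count of these gives the complex for all small $\lambda$. This holds generically for the product metric when $k\le2$, and for every $k$ after a uniformly small change of the metric on the multipliers. No restriction is placed on the singularities of the generic slow manifold. The count includes canards and passages through folded nodes, which do not occur for one constraint.

## 1. Introduction

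Let $(M,g)$ be a closed Riemannian $n$-manifold. Let $f:M\to\mathbb R$ and $\mu:M\to\mathbb R^k$ be smooth, with $0$ a regular value of $\mu$, and put $Z=\mu^{-1}(0)$. The critical points of $f|_Z$ correspond to those of
$$\mathcal F(x,\eta)=f_\eta(x)=f(x)+\langle\eta,\mu(x)\rangle$$
on $M\times\mathbb R^k$.

Let $H(x,\eta)$ be a smooth family of symmetric $k\times k$ matrices with $\Lambda^{-1}\le H\le\Lambda$ for some constant $\Lambda$. We call $H$ a *metric*; $H=I$ is the product case. The negative gradient flow of $\mathcal F$ for $g\oplus\lambda^{-2}H^{-1}$ is
$$x'=-\nabla f_\eta(x),\qquad \eta'=-\lambda^2V,\qquad V=H\mu. \tag{1}$$
Denote its Morse–Smale–Witten complex over $\mathbb Z$ by $C^\lambda$.

Schecter and Xu [SX] determined both limits $\lambda\to\infty$ and $\lambda\to0$ for $k=1$, over $\mathbb Z_2$, and proposed vector-valued $\mu$ as a generalization. Our results are as follows.

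**Theorem A.** *Let $H=I$, and let $(f|_Z,g|_Z)$ be Morse–Smale. For all large $\lambda$, the correspondence of critical points identifies $C^\lambda$ with the integral Morse complex of $(f|_Z,g|_Z)$, with degrees raised by $k$.*

As $\lambda\to0$, orbits converge to fast-slow orbits, for every $k$ and $H$ (Theorem 5.1). In Section 5.2 we call $H$ *regular* if the fast-slow orbits of index difference at most one satisfy certain transversality conditions.

**Theorem B.** *Assume* (A1) *and* (A2) *below, and let $H$ be regular. The fast-slow orbits of index difference one are finite in number. For all small $\lambda$ they are in sign-preserving bijection with the orbits of (1) of index difference one. Their signed count defines a chain complex $C^0$, equal to $C^\lambda$ for all small $\lambda$, and*
$$H_*(C^0)\cong H_{*-k}(Z;\mathbb Z).$$

**Theorem C.**

1. *For any $k$, $g$, $\mu$ and generic $f$, every metric is a uniform limit of regular metrics.*
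2. *For $k=1$, any $g$, $\mu$ and generic $f$, every metric is regular.*
3. *For $k=2$ and generic $(f,\mu,g)$, the product metric is regular.*

Generic means residual in the $C^\infty$ topology. Assumptions (A1) and (A2) are generic. Part 2 recovers the main theorem of [SX], now over $\mathbb Z$.

We do not prove that the product metric itself is generically regular when $k\ge3$. In that range it satisfies Theorems A and 5.1, but our bijection requires the perturbation in part 1. That perturbation is $C^0$-small near the singular set of the slow manifold and $C^\infty$-small elsewhere.

### 1.1. Outline

Section 2 constructs $C^\lambda$, and Section 3 proves Theorem A. Section 4 describes the fast-slow system. Section 5 proves compactness and Theorems B and C. The local estimates for gluing are in the Appendix.

For large $k$ the slow manifold has singularities of arbitrary complexity, and we do not analyze the flow near them. We make $V$ locally independent of $x$ near the singular set, so that nearby sheets share one slow flow. A dimension count involving only corank and codimension then shows that orbits of index difference one meet no singularity worse than a fold. For the product metric with $k=2$ the sheets have different slow flows. There the gradient structure makes the reduced equations order preserving, which controls folded saddles and nodes.

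### 1.2. Earlier work

The identification of the homology of $\mathcal F$ with that of $Z$ goes back to Frauenfelder [Fr]. Frauenfelder and Weber [FW] reproved the large-$\lambda$ theorem for one constraint and allowed noncompact $M$. Section 3 follows the second proof in [SX], with a multiplier bound in the style of [CF].

Henry and Rutherford [HR] conjectured a related small-$\lambda$ correspondence for generating families over a line. Compactness results of this kind appear in Falcon's thesis [Fa] and, for time-dependent energies, in [ARS]. Choosing special geometry near the singular set has a precedent in Ekholm's theory of flow trees [E]. Folds and canards in general fast-slow systems are studied in [KS, SW]. We prove directly the $C^1$ estimates needed here.

## 2. The Morse–Smale–Witten complex

We assume:

**(A1)** $0$ is a regular value of $\mu$, and $f|_Z$ is Morse.

At a critical point $p=(x,\eta)$, the Hessian of $\mathcal F$ is the sum of that of $f|_Z$ and a form of signature $(k,k)$. So $\mathcal F$ is Morse, and the index of $p$ is $|p|=\operatorname{ind}(x,f|_Z)+k$.

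**Lemma 2.1.** *Every orbit of (1) joining critical points satisfies $|\eta|\le C(1+\sqrt\lambda)$, where $C$ depends only on $f,\mu,g,\Lambda$.*

*Proof.* Choose $\delta,c,R_0>0$ so that all critical points have $|\eta|<R_0$, and $|\nabla f_\eta|\ge c|\eta|$ whenever $|\mu|\le\delta$ and $|\eta|\ge R_0$. We have
$$-\mathcal F'=|\nabla f_\eta|^2+\lambda^2\langle V,\mu\rangle .$$
Where $|\mu|\ge\delta$, this gives $|\eta'|\le C|\mathcal F'|$. Where $|\mu|\le\delta$ and $|\eta|\ge R_0$, it gives $|\mathcal F'|\ge C^{-1}\lambda|\eta||\mu|$, so $|\eta'|\le C\lambda|\mathcal F'|/|\eta|$.

Thus $|\eta'|\le C(1+\sqrt\lambda)|\mathcal F'|$ as long as $|\eta|\ge R_0+\sqrt\lambda$. The total drop of $\mathcal F$ is bounded independently of $\lambda$. ∎

Orient the unstable manifolds; this co-orients the stable manifolds. Suppose that no orbit runs from $p$ to $q\ne p$ with $|p|\le|q|$, and that the orbits with $|p|-|q|=1$ are transverse. Their signed count then defines $C^\lambda$. It is unchanged by a small perturbation to a Morse–Smale metric.

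By Lemma 2.1, the bounded orbits form an isolated invariant set. Its isolating neighborhood can be kept fixed along any compact family of $(g,H,\lambda)$. By continuation [RV], $C^\lambda$ is a chain complex whose homology does not depend on $(g,H,\lambda)$.

## 3. Adiabatic limit $\lambda\to\infty$

*Proof of Theorem A.* Put $\epsilon=1/\lambda$ and $\rho=\epsilon\eta$, and multiply time by $\lambda$. Then (1) becomes
$$\dot x=-\epsilon\nabla f-\sum_j\rho_j\nabla\mu_j,\qquad\dot\rho=-\mu .$$
Along a connecting orbit, $|\rho|=O(\sqrt\epsilon)$ by Lemma 2.1, and $\int|\mu|^2=O(\epsilon)$ by the energy identity. Since $\dot x$ is bounded, $\sup|\mu|\to0$. So connecting orbits converge uniformly to $Z\times\{0\}$.

For $\epsilon=0$ this manifold consists of equilibria. In the normal coordinates $(\mu,\rho)$ the linearization is $\dot\mu=-S\rho$, $\dot\rho=-\mu$, with $S=d\mu\,d\mu^*>0$. It is hyperbolic. The unstable bundle $\{\mu=-S^{1/2}\rho\}$ has rank $k$ and is trivialized by $\rho$.

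By Fenichel's theorem [Fe], $Z\times\{0\}$ persists as an invariant manifold $Z_\epsilon$ containing every orbit that stays near it. Hence $Z_\epsilon$ contains all connecting orbits. The normal spectral subspace is $(TZ)^\perp\oplus\mathbb R^k$, so the vector field on $Z_\epsilon$, divided by $\epsilon$, converges in $C^1$ to $-\nabla(f|_Z)$. By the Morse–Smale condition, the two flows have corresponding orbits of index difference at most one, with the same signs.

The ambient unstable and stable manifolds are the unions of the unstable and stable fibers over those in $Z_\epsilon$, so transversality is inherited. Orient the unstable fibers by $\rho$. Then signs are inherited too. ∎

In particular, $H_*(C^\lambda)\cong H_{*-k}(Z;\mathbb Z)$ whenever $C^\lambda$ is defined.

## 4. The fast-slow system associated with $\lambda\to0$

From now on $\epsilon=\lambda^2$.

### 4.1. The slow manifold

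Let $\mathcal C=\{(x,\eta):df_\eta(x)=0\}$. For $z\in\mathcal C$, let $i(z)$ and $r(z)$ be the index and corank of the Hessian of $f_\eta$. Call $z$ *nondegenerate* if $r=0$. The other points form $\mathcal C^{sing}$.

Stratify the jets of critical points as follows, with $c$ the codimension of a stratum.

| type | $r$ | $c$ |
|---|---|---|
| nondegenerate | $0$ | $0$ |
| fold, $A_2$ | $1$ | $1$ |
| cusp, $A_3$ | $1$ | $2$ |
| other corank one | $1$ | $\ge3$ |
| umbilic: the cubic term on the kernel has nonzero discriminant | $2$ | $3$ |
| other corank two | $2$ | $\ge4$ |
| higher corank | $\ge3$ | $\ge r(r+1)/2$ |

We assume:

**(A2)** The family $f_\eta$ is transverse to these strata, the critical points of $\mathcal F$ are nondegenerate points of $\mathcal C$, and each $f_\eta$ has finitely many critical points.

This holds for generic $f$, by jet transversality and because nonisolated critical points have infinite codimension [T]. In particular, $\mathcal C$ is a $k$-manifold and $\mu\ne0$ on $\mathcal C^{sing}$.

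At a fold of index $i$ two sheets meet. We call the one of index $i$ the *lower* sheet and the one of index $i+1$ the *upper* sheet.

### 4.2. The fast flow

A *fast orbit* is a nonconstant orbit of (1) for $\lambda=0$. A *cluster* is a sequence $z_0,\dots,z_m\in\mathcal C$, $m\ge0$, with a fast orbit from each point to the next.

We use Sard's theorem in the following form. Let configurations depend on data in a separable Fréchet space. Suppose that near each pair (data, configuration) they satisfy finitely many sufficiently smooth equations in finitely many unknowns. Suppose also that the differential with respect to unknowns and data together is onto. Then countably many local systems suffice, and for generic data all are transverse. Indeed, on a compact set of unknowns, failure of transversality is a closed condition, and it is nowhere dense by Sard's theorem on finite-dimensional slices.

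**Lemma 4.1.** *For generic $f$, the clusters with given strata and indices are covered by countably many transversely cut out manifolds $K$ of dimension*
$$k-\sum_{a=0}^mc_a+\sum_{a=1}^m(i_{a-1}+r_{a-1}-i_a-1). \tag{2}$$
*Requiring $z_0$ or $z_m$ to be critical for $\mathcal F$ lowers this by $k$. Requiring a fast orbit to lie in the strong unstable or strong stable manifold of a fold lowers it by one.*

*Proof.* The unknowns are $\eta$, the points $x_a$, and one point on each fast orbit at a fixed level. The jet of $f_\eta$ at $x_a$ must lie in the given stratum. The $a$-th marked point must lie on the flow-outs of two local manifolds: a center-unstable manifold of $x_{a-1}$, of dimension $i_{a-1}+r_{a-1}$, and a center-stable manifold of $x_a$, of dimension $n-i_a$. These can be chosen to depend on $(\eta,f)$ with any finite smoothness. Strong manifolds of a fold have one dimension less. This gives the stated counts.

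Since $f_\eta$ decreases along the cluster, the $x_a$ are distinct and the fast orbits are disjoint. So the jets can be varied independently by changing $f$. Next add to $f$ a function that vanishes on one fast orbit and has a prescribed normal derivative near one of its points. This moves the center-unstable manifold in any direction transverse to the orbit and changes no other equation. Hence the differential is onto. ∎

### 4.3. The slow equation

On the nondegenerate part of $\mathcal C$, the equation $\eta'=-V$ defines the *slow flow*, a negative gradient flow of $\mathcal F|_{\mathcal C}$. If $\nu(p)$ is the dimension of the slow unstable manifold of a critical point, then $|p|=i(p)+\nu(p)$.

For $z\in\mathcal C^{sing}$, define a linear form on the kernel of the Hessian by
$$v_z(\omega)=\langle d\mu(\omega),V(z)\rangle .$$
By (A2), $d\mu$ is injective on the kernel, so $v_z=0$ is $r$ conditions on $V(z)$. A fold is *transverse* if $v_z\ne0$, which means that $V$ is transverse to the projection of the fold locus to $\mathbb R^k$. Otherwise it is *tangent*. Let $B$ be the set of singular points other than transverse folds.

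At a point $z$ of corank one, (1) has a center manifold with coordinates $(w,\eta)$. Write $\eta=(\tau,y)$, with $-V(z)$ along the positive $\tau$-axis, and use $\tau$ as time:
$$\epsilon\,\frac{dw}{d\tau}=P(w,\tau,y,\epsilon),\qquad\frac{dy}{d\tau}=Y(w,\tau,y,\epsilon). \tag{3}$$
At $z$, which we take as origin, $P=P_w=0$ and $Y=0$. Also $\partial_\eta P$ is a nonzero multiple of $\langle d\mu(\omega),\cdot\rangle$. Multiplying the slow flow by $-P_w$ gives a smooth vector field on $\mathcal C$:
$$\dot w=P_\tau+P_yY,\qquad\dot\tau=-P_w,\qquad\dot y=-P_wY. \tag{4}$$

*Cusps with $v_z\ne0$.* Here $P_\tau\ne0$, $P_{ww}=0$ and $P_{www}\ne0$. Over a narrow cone about the $\tau$-axis, the zeros of $P$ satisfy $|w|\asymp|\tau|^{1/3}$, so $P_w$ has the sign of $P_{www}$ at each of them. There is therefore a single zero over each point of the cone, with the same index on both sides of $z$. The field (4) does not vanish at $z$.

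*Folds.* Choose the sign of $w$ so that $P_{ww}<0$. The lower sheet is $\{P_w<0\}$; it has the larger values of $w$. At a transverse fold, (4) is transverse to the fold locus.

We consider tangent folds in two situations.

- **(a)** $V$ is independent of $x$ near $z$. Flow box coordinates give $Y\equiv0$. Arrange $P_{y_1}>0$ and treat the other $y_j$ as parameters.
- **(b)** $k=2$ and $H=I$. Take $(\tau,y)$ orthonormal. Then $P_y$ and $Y_w$ are both positive multiples of $-\langle d\mu(\omega),\partial_y\rangle$, so we may take both positive.

In both cases (4) is a planar field in $(w,\tau)$ vanishing at $z$. Its linearization has trace $P_yY_w$, which is zero in (a) and positive in (b). Call the tangency *simple* if the eigenvalues are nonzero and distinct. In (a) this says that the flow line of $V$ has ordinary contact with the projected fold locus, so its failure is one further condition on the 1-jet of $V$.

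A simple tangency is of one of three kinds.

- At a center or focus, no slow orbit begins or ends.
- At a *folded saddle*, the separatrices form two slow curves through $z$. One passes from the lower to the upper sheet; it is the *canard*. Along the fold, the slow flow points out of the lower sheet before $z$ and into it after $z$.
- A *folded node* occurs only in (b) and is a source of (4). Slow orbits arrive only on the upper sheet and leave only on the lower one. Apart from one strong orbit on each side, they form open families, the *funnels*. Along the fold, the slow flow points into the lower sheet before $z$.

### 4.4. Adapted metrics

**Lemma 4.2.** *Fix $H_0$ and $R$. For every small $\delta>0$ there is an arbitrarily thin compact neighborhood $U$ of $\mathcal C^{sing}\cap\{|\eta|\le R\}$ with the following properties.*

1. *For each $(x,\eta)\in U$ there is a function $\chi$ on $M$, equal to $1$ near $x$ and supported within $2\delta$ of $x$, with $d\chi=0$ near the fiber $U_\eta$.*
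2. *There is a metric $H$ with $\partial_x(H\mu)=0$ on $U$ and $|H-H_0|\le C\delta$, where $C$ is independent of $\delta$.*

*Proof.* If $U$ is thin enough, all components of all fibers $U_\eta$ have diameter less than $\delta$. Otherwise a Hausdorff limit would give a nontrivial continuum in a fiber of $\mathcal C$, contradicting (A2). So each $U_\eta$ splits into finitely many disjoint compact sets of diameter less than $\delta$. Take cutoffs $\chi_a$ for these sets, with disjoint supports. This proves part 1.

Choose a point $x_a$ in each set and put $V_0=H_0\mu$. The field
$$\sum_a\chi_a(x)V_0(x_a,\eta')+\Big(1-\sum_a\chi_a(x)\Big)V_0(x,\eta')$$
has vanishing $x$-derivative on $U_{\eta'}$ for $\eta'$ near $\eta$. Patch these fields by a partition of unity on $\mathbb R^k$. The result is $V_0+W$, where $W=O(\delta)$ is supported near $U$, in a region where $|\mu|$ is bounded below. Set
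$$H=H_0+\frac{W\mu^T+\mu W^T}{|\mu|^2}-\frac{\langle W,\mu\rangle\,\mu\mu^T}{|\mu|^4}. \tag{5}$$
Then $H\mu=V_0+W$. ∎

### 4.5. The product metric for two constraints

If $n<k$ then $Z$ is empty, so here we take $n\ge2$.

**Lemma 4.3.** *Let $k=2$ and $H=I$. For generic $(f,\mu,g)$:*

1. *$B$ is discrete and consists of cusps with $v_z\neq0$ and simple tangent folds. Lemma 4.1 holds with the tangent folds as a stratum of codimension two.*
2. *Every nonconstant slow arc contains points where $d\mu$ has rank two.*
3. *The projection to $M$ of such an arc is not contained in the projection of a fast orbit.*

*Proof.* (1) The equation $v_z=0$ is one condition on $\mu(x)$. By jet transversality, tangent folds are isolated, $d\mu$ has rank two at them, and cusps have $v_z\ne0$.

At a tangent fold, $T\mathcal C$ is spanned by $(\omega,0)$ and $(x_1,\partial_\tau)$, where $(\operatorname{Hess}f_\eta)x_1=-d\mu^*\partial_\tau\ne0$. So $x_1$ is independent of $\omega$. Changing $D^3f(x_1,x_1,\omega)$ alone changes $P_{\tau\tau}$ and no other coefficient of the linearization of (4). This changes the determinant but not the trace. A nonsimple tangency is thus one further condition, and generically it does not occur. The proof of Lemma 4.1 applies with jets of $(f,\mu)$.

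(2) On $\mathcal C$, $\operatorname{rank}d\mu\le1$ forces $\operatorname{rank}(df,d\mu)\le1$. This has codimension $2(n-1)\ge n$. Generically it holds at only finitely many $x$, and $d\mu^*\mu\ne0$ at each of them. A slow orbit satisfies $(\operatorname{Hess}f_\eta)x'=d\mu^*\mu$, so it leaves such a point at once.

(3) The projected slow orbits do not depend on $g$. Where $df_{\eta'}\ne0$, the jet of $\nabla f_{\eta'}$ can be varied freely by changing $g$. Contact of order five between a fast and a slow projection imposes at least five conditions. There are only four parameters $(z,\eta')\in\mathcal C\times\mathbb R^2$. ∎

## 5. Adiabatic limit $\lambda\to0$

### 5.1. Fast-slow orbits and the compactness theorem

Parametrize orbits of (1) by $b=-\mathcal F$. A *fast-slow orbit* from $p$ to $q$ is a continuous path $\gamma=(x,\eta)$ between these critical points, with $\mathcal F(\gamma(b))=-b$, such that:

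- **(i)** each arc of $\gamma$ outside $\mathcal C$ lies in a fast orbit;
- **(ii)** where $\mu\ne0$, $\eta$ is locally Lipschitz and $d\eta/db=-\theta V/\langle V,\mu\rangle$, with $0\le\theta(b)\le1$.

It is *unbroken* if it contains no other critical point of $\mathcal F$.

**Theorem 5.1.** *The fast-slow orbits, and the connecting orbits with $\lambda\le1$, are bounded and equicontinuous, uniformly over metrics with given $\Lambda$. For fixed $H$, every sequence of connecting orbits with $\lambda\to0$ has a subsequence converging uniformly to a fast-slow orbit. The same holds for orbit segments in a compact set.*

*Proof.* Boundedness for true orbits is Lemma 2.1. On a fast-slow orbit, $\eta$ is locally constant off $\mathcal C$, and $|\mu|\ge\delta$ at points of $\mathcal C$ with $|\eta|\ge R_0$. So (ii) bounds $\eta$.

All these paths satisfy $|d\gamma/db|\le C$ on compact sets disjoint from $\mathcal C$, and $|d\eta/db|\le\Lambda^2/|\mu|$. Suppose equicontinuity fails. Then arcs of diameter bounded below, with parameter length tending to zero, converge to a continuum. By the first bound this continuum lies in $\mathcal C$. Choose a point of it that is not critical for $\mathcal F$; there $\mu\ne0$. By the second bound, subarcs near this point converge to a nontrivial continuum in one fiber of $\mathcal C$. This contradicts (A2).

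Now apply the Arzelà–Ascoli theorem. The limit satisfies (i) by continuous dependence. True orbits satisfy (ii), with $\theta=\epsilon\langle V,\mu\rangle/|\mathcal F'|$, and (ii) passes to weak limits. ∎

**Lemma 5.2.** *Suppose $\gamma$ meets $B$ in a finite set, and let $z\in\mathcal C$ lie on $\gamma$.*

1. *If $z$ is nondegenerate or a fold, then on each side of $z$, $\gamma$ is locally a single fast or slow orbit. At a transverse fold at least one side is fast.*
2. *In general, each side is fast or contains slow arcs arbitrarily near $z$.*

*Proof.* If $\eta$ is constant on one side, that side is fast, because $f_\eta$ has finitely many critical values. An arc in the nondegenerate part of $\mathcal C$ is slow, since $d\mathcal F=\langle\mu,d\eta\rangle$ there forces $\theta=1$. No fast orbit is contained in a small neighborhood of a nondegenerate point. This proves part 1 at such points.

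At a transverse fold, (ii) allows $\eta$ to cross the projected fold locus in only one direction. On one side there are no nearby points of $\mathcal C$, so by (i) $\eta$ is constant on that side of $z$.

A fast orbit with an end at a fold near a given fold $z$ leaves a fixed neighborhood of $z$. So transverse folds on $\gamma$ cannot accumulate at $z$. A fast orbit contained in that neighborhood goes from the upper sheet to the lower one, and $\gamma$ cannot return to the upper sheet without meeting a fold. Hence there is at most one such orbit on each side close to $z$. This proves part 1, and part 2 follows. ∎

### 5.2. Regular orbits and the chain complex

A fast-slow orbit with $|p|-|q|=1$ is *regular* if it is unbroken and satisfies the two conditions below.

First, it consists of finitely many slow orbits, called *links*, separated by switches of three kinds.

- **(J)** A *jump* is one fast orbit whose ends are nondegenerate points or transverse folds, cut out transversely as in Lemma 4.1. If it starts at a fold, it follows a link on the lower sheet and is not in the strong unstable manifold. If it ends at a fold, it precedes a link on the upper sheet and is not in the strong stable manifold. The orbit may begin with a jump only if $\nu(p)=0$, and may end with one only if $\nu(q)=k$.
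- **(K)** A canard through a folded saddle of type (a) or (b).
- **(N)** A passage through a folded node, from funnel to funnel.

Nearby switches of the same kind form a manifold $K$. For (K) it is the locus of tangent folds, of dimension $k-2$. For (N) it is the two-dimensional space of pairs of funnel orbits. At an end that is a link, use for $K$ the slow unstable manifold of $p$, or the slow stable manifold of $q$, modulo time.

Cut each link by a hypersurface of $\mathcal C$. The slow flow, desingularized by (4), maps the two adjacent manifolds $K$ smoothly to this hypersurface. Equality of the images gives $k-1$ *link equations*. The second condition is that the linearization of all link equations on $\prod K$ is an isomorphism.

The metric $H$ is *regular* if there is no fast-slow orbit from $p$ to $q\neq p$ with $|p|\le|q|$, and all those with $|p|-|q|=1$ are regular. The group $C^0$ is generated by the critical points of $\mathcal F$, and
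$$\partial^0p=\sum_{|q|=|p|-1}\ \sum_{\gamma:\,p\to q}n(\gamma)\,q .$$
The sign $n(\gamma)$ is defined in the next subsection.

### 5.3. Gluing

Put $N=n+k$. Cut a regular orbit $\gamma$ by transverse hypersurfaces $\Sigma_1,\dots,\Sigma_l$ in $M\times\mathbb R^k$, chosen as in the Appendix. Apart from the two ends and compact fast segments, each piece is to be short and of one of four kinds:

1. a slow arc in the nondegenerate part of $\mathcal C$, possibly with the end of an adjacent jump;
2. a slow arc ending at a transverse fold, with the start of its jump, or the reverse of this;
3. a canard;
4. a passage through a node.

**Proposition 5.3.** *For such a piece between $\Sigma_-$ and $\Sigma_+$, the nearby orbit segments of (1) form an $(N-1)$-manifold $R^\lambda$. As $\lambda\to0$ the segments converge, and their end point maps converge in $C^1$ to that of*
$$R^0=\{(z_-,z_+)\in\Sigma_-\times\Sigma_+:\ z_-\in W^s(\zeta_-),\ z_+\in W^u(\zeta_+)\}.$$
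*Here $W^s$ and $W^u$ are local stable and unstable sets of the fast flow, and $(\zeta_-,\zeta_+)$ ranges over the ends of nearby slow paths of the same kind.*

The proof is in the Appendix. For compact fast segments the corresponding statement is smooth dependence on $\lambda$. By [Fe], the local unstable manifold of $p$ converges in $C^1$ to the union of the fast unstable manifolds over its slow unstable manifold. The same holds for the stable manifold of $q$.

*Proof of Theorem B.* Orbits near $\gamma$ are the solutions of the matching equations on $\Sigma_1,\dots,\Sigma_l$. There are $l(N-1)$ equations, and the number of unknowns is
$$(|p|-1)+(l-1)(N-1)+(N-|q|-1)=l(N-1).$$
The equations converge in $C^1$ as $\lambda\to0$.

Consider a kernel vector of the limit system at $\gamma$. At a section through a slow point it lies in
$$(E^u\oplus T\mathcal C)\cap(E^s\oplus T\mathcal C)=T\mathcal C,$$
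where $E^u$ and $E^s$ are the fast unstable and stable spaces. At a section through a jump it is tangent to both the unstable and the stable set, hence to the manifold of jumps. So it is a tangent vector to $\prod K$ solving the linearized link equations, and it vanishes.

By the implicit function theorem, a fixed neighborhood of $\gamma$ contains exactly one orbit of (1) for each small $\lambda$. This orbit is transverse and converges to $\gamma$.

Orient the sections compatibly with the flow. Each $R^\lambda$ is then the graph of an orientation-preserving map, so it is oriented. In the parametrizations of the Appendix, some entry coordinates are replaced by exit coordinates, always by orientation-preserving maps. For a reversed fold, exchange the roles of entry and exit. Thus $R^0$ receives an orientation independent of $\lambda$. Define $n(\gamma)$ to be the intersection sign of the limit system, with the convention that gives the Morse sign when the relations are graphs. By $C^1$ convergence it is the sign of the glued orbit.

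Every fast-slow orbit of index difference one is now a limit of true orbits. By Theorem 5.1 and a diagonal argument, they form a compact set. They are isolated by the uniqueness just proved, so they are finite in number. Theorem 5.1 also shows that, for small $\lambda$, there are no other orbits of index difference one and none of smaller index difference. Hence $C^0=C^\lambda$, and Section 3 gives the homology. ∎

### 5.4. Existence of regular metrics

*Proof of Theorem C.* Assume the generic conclusions of Section 4.

**Step 1: the parameters.** In part 2 there are no further parameters. In part 3 they are $(f,\mu,g)$.

In part 1, fix $H_0$ with bound $\Lambda$. Let $R$ bound $|\eta|$ on the fast-slow orbits of all metrics with bound $2\Lambda$. Apply Lemma 4.2. Let the parameter range over small, compactly supported perturbations of the resulting metric that keep $\partial_xV=0$ on $U$. We show that a generic such metric is regular.

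If $\delta$ is small, the following holds for all these metrics.

> $(*)$ If $(x,\eta)\in U$ and $(x',\eta)$ lie on one fast-slow orbit and $d(x,x')\le2\delta$, then $\eta$ is constant on the arc between them.

Indeed, their values of $\mathcal F$ differ by $O(\delta)$, so the arc is short by Theorem 5.1. By (ii), the linear function $\langle\mu(x),\cdot\rangle$ then decreases strictly wherever $\eta$ moves on this arc.

For $z=(x,\eta)$ with $\mu(x)\ne0$, we may add to $V$ any field $\chi\,W$, where $W$ is a function on $\mathbb R^k$ supported near $\eta$. Here $\chi$ is given by Lemma 4.2 if $z\in U$, and is a small bump function otherwise. Formula (5) realizes this by a change of $H$. By $(*)$, the support meets a fast-slow orbit through $z$ only near the arc through $z$ on which $\eta$ is constant.

**Step 2: orbits meet $B$ finitely often.** In part 2, $B$ is empty, and in part 3 it is discrete.

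In part 1, suppose points of $B$ accumulate on an orbit. Near an accumulation point, (ii) gives $k$ points of $B$ with distinct $\eta$ on one flow line of $V(\eta)$. Each lies on a manifold of dimension at most $k-2$; for tangent folds this manifold is cut out by $v_z=0$. Lying on one flow line imposes $(k-1)^2$ equations. All these equations can be varied independently by perturbing $V$. Since $k(k-2)<(k-1)^2$, generically there is no such configuration.

**Step 3: a finite system of equations.** Let $\gamma$ be unbroken, with $|p|-|q|\le1$. Its *clusters* are the maximal nontrivial arcs on which $\eta$ is constant, and the singular points outside these arcs.

By Lemma 5.2 and the description of cusps, clusters can accumulate only in part 1, and only at points of $B$. If they accumulate on one side of $z$, discard those between $z$ and a nearby slow point. On the discarded arc, $\eta$ follows the flow of the single field $V(\eta)$.

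Finitely many clusters remain, joined by links. The index $j$ of the retained slow part of a link satisfies
$$i(z)\le j\le i(z)+r(z)$$
at either end $z$. Each link gives $k-1$ equations. In part 1 they are defined near a singular end by the flow of $V(\eta)$ in $\mathbb R^k$, so they are smooth whatever the singularity. In part 3 they are defined by (4); a link that ends in a funnel adds one parameter to the adjacent $K$.

In part 1 we also impose the following equations on $V$ when they hold, and count them in $c$:

- $v_z=0$ at one tangent fold of each cluster with $m\geq1$;
- $v_z=0$ at a cluster that is a single fold, cusp or umbilic;
- nonsimplicity at a cluster that is a single tangent fold.

**Step 4: transversality.** The cluster equations are transverse by Lemmas 4.1 and 4.3. In part 2 there are no other equations.

In part 1, the perturbations of Step 1 vary the conditions on $V$ at different clusters independently. A perturbation at an interior slow point of a link varies its link equations arbitrarily and affects nothing else. So the full differential is onto.

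In part 3, Lemma 4.3 gives on each link a point $(x,\eta)$ where $d\mu$ has rank two and $x$ lies on none of the projected fast orbits of $\gamma$. No other point of $\mathcal C$ lies over $x$, and the sheet $\eta\mapsto x(\eta)$ is an immersion. Adding to $f$ a function $h$ supported near $x$ changes the slow field, to first order, by $-\nabla_\eta h(x(\eta))$. This is an arbitrary local gradient. It varies that link equation and no other.

Thus, for generic parameters, all the systems of Step 3 are transverse.

**Step 5: the count.** For a cluster between links of indices $j_-$ and $j_+$, put
$$e=\dim K-(k-1)+j_+-j_- .$$
If the cluster starts at $p$, take $j_-=i(p)$, and omit the condition $z_0=p$ in computing $\dim K$. Treat $q$ in the same way. Since $|p|=i(p)+\nu(p)$, the number of unknowns minus the number of equations is
$$|p|-|q|-1+\sum e-[\nu(p)]-[k-\nu(q)]. \tag{6}$$
The bracketed terms appear only when $\gamma$ starts, respectively ends, with a fast orbit. By Step 4, (6) is nonnegative. We claim that always $e\le0$, with equality only for the switches (J), (K), (N).

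For $m\ge1$, formula (2) gives
$$e=(1-m)+(i_0-j_-)+(j_+-i_m-r_m)+\sum_a(r_a-c_a).$$
Every term is nonpositive. A funnel parameter adds one, but then the corresponding index term is $-1$, and the node still has $r-c=-1$. An orbit in a strong manifold of a fold subtracts one. So equality holds exactly for (J).

For $m=0$, we have $e=1+j_+-j_--c$, plus any funnel parameters, and $j_+-j_-\le r$. Thus $e<0$ if $c\ge r+2$. A transverse fold alone is excluded by Lemma 5.2. Three cases remain.

*A simple tangent fold* has $c=2$. At a saddle, $e=j_+-j_--1$, which vanishes only for (K). At a node, $j_+-j_-=-1$, and $e=0$ only if both links lie in funnels.

*A cusp with $v_z\ne0$* has $j_+=j_-$, so $e=-1$.

*An umbilic with $v=v_z\ne0$* occurs only in part 1. It has $c=3$, so we must exclude $j_+-j_-=2$ for slow points close to $z$. Along the flow line of $V$, the splitting lemma reduces $\mathcal F$, up to a function of $\tau$, to
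$$Q(w)-\tau v(w)+O(|w|^4+|\tau||w|^2+\tau^2|w|),\qquad w\in\mathbb R^2 .$$
Here $Q$ is a cubic form with $\nabla Q\ne0$ off the origin. Critical points have $|w|\asymp|\tau|^{1/2}$.

Suppose there are minima for $\tau<0$ and maxima for $\tau>0$, arbitrarily near $z$. Rescale by $|\tau|^{1/2}$, pass to the limit, and change the sign of the limiting maximum. We obtain $w_1,w_2$ with $D^2Q(w_1)\geq0$, $D^2Q(w_2)\ge0$, $dQ(w_1)=-v$ and $dQ(w_2)=v$. By symmetry of $D^3Q$,
$$-2v(w_2)=D^2Q(w_2)(w_1,w_1)\ge0,\qquad 2v(w_2)=D^2Q(w_2)(w_2,w_2)\ge0 .$$
Both therefore vanish. Semidefiniteness gives $2v=D^2Q(w_2)w_2=0$, a contradiction. This proves the claim.

By (6), there are no unbroken orbits with $|p|\le|q|$. A broken orbit of index difference at most one would contain such an orbit, so there are none of those either. If $|p|-|q|=1$, then every $e$ and both bracketed terms vanish. So $\gamma$ has only the switches (J), (K), (N), and nothing was discarded in Step 3. Its link equations form a transverse square system. Hence $\gamma$ is regular. ∎

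## Appendix. Exchange lemmas at folds, canards and nodes

We prove Proposition 5.3.

### A.1. Reduction to the center manifold

We use the Fenichel normal form and Deng's lemma [Fe, D, S]. Near a point of $\mathcal C$ there are coordinates $(u,s,\zeta)$, of any prescribed finite smoothness jointly with $\epsilon$, in which (1) reads
$$u'=A_uu,\qquad s'=-A_ss,\qquad\zeta'=h(\zeta,\epsilon)+E(u,s).$$
The coefficients depend on all variables, $E$ is bilinear, and $A_u,A_s$ have spectrum in the right half plane. The center manifold is $\{u=s=0\}$.

Let $\phi_t$ be the flow of $h$. In a small chart, $|D\phi_t|\le Ce^{\beta t}$ with $\beta$ as small as we wish. Suppose $\phi_t(\zeta_-)$ stays in the chart for $0\le t\le T$. Then for small $s_-,u_+$ there is a unique solution in the chart with
$$s(0)=s_-,\qquad u(T)=u_+,\qquad\zeta(0)=\zeta_- .$$
Its $\zeta$-component follows $\phi_t(\zeta_-)$. The quantities $u(0)$, $s(T)$ and $\zeta(T)-\phi_T(\zeta_-)$, with their first derivatives, are $O(e^{-\kappa T})$, where $\kappa\gg\beta$. The derivative of $u(0)$ with respect to $u_+$ has positive determinant.

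In our pieces $T\asymp1/\epsilon$, so these errors are exponentially small. They remain so after sliding to a section. At a nondegenerate point, $h/\epsilon$ converges in $C^1$ to the slow field. Using $(u_+,s_-,\zeta_-,\epsilon T)$ as parameters and intersecting with the sections proves the proposition for pieces of kind 1.

For the other kinds, use sections defined by $\zeta$ alone. The coordinates $u_+,s_-$ remain free, and it suffices to prove $C^1$ convergence for (3). Theorem 5.1 and Lemma 5.2 identify limits of its solutions as fast-slow paths.

### A.2. Transverse folds

Time reversal lets us assume that the link arrives at the fold. Then $\alpha=-(P_\tau+P_yY)>0$. Enter through $\{\tau=\tau_-\}$ near the lower sheet, and exit through $\{w=w_+\}$, with $w_+<0$. The exit value of $\eta$ converges to its value at the fold point reached by the slow orbit. We must prove convergence of first derivatives.

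Let $w_f$ be the $w$-coordinate of that fold point, and fix $\delta>0$. Up to the level $w=w_f+\delta$, normal hyperbolicity gives $C^1$ convergence, and $P<0$ at that level. Afterwards $P$ stays negative, since $dP/d\tau=-\alpha$ wherever $P=0$.

Use $-w$ as independent variable, with derivative denoted by a dot. For a variation $(\delta\tau,\delta y)$ at fixed $w$, put
$$L=\dot\tau=\epsilon/|P|,\qquad\ell=P_y/\alpha,\qquad\xi=\delta y-Y\delta\tau,\qquad D=\delta\tau-\ell\xi .$$
Then $\delta P=-\alpha D$, and differentiation gives
$$\dot\xi=LY_y\xi+Y_w\delta\tau,\qquad\dot D=-\frac{\alpha L}{|P|}D-(\ell\xi)^{\textstyle\cdot}.$$
The only singular term has the damping sign, and $|\dot\ell|\le C(1+L)$. So $|\dot\xi|$ and the rate of growth of $|D|$ are at most $C(1+L)(|D|+|\xi|)$.

Between the levels $w_f\pm\delta$, we have $\int(1+L)=O(\delta)+o(1)$. At the first level $D=o(1)$, since the limiting variation is tangent to $\{P=0\}$. By Gronwall's inequality, $(\delta\tau,\delta y)$ changes by $O(\delta)+o(1)$ between these levels. Below $w_f-\delta$, $|P|$ is bounded below, and the change is $O(\epsilon)$.

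Finally, $\eta$ is stationary along (4) at the fold. Hence the derivative of the slow map to the level $w_f+\delta$ tends, as $\delta\to0$, to that of the slow map to the fold. Let $\epsilon\to0$ and then $\delta\to0$.

### A.3. Canards

At a tangent fold, use a box with $|w|\le w_0$ and $\tau_-\le\tau\le\tau_+$. Take the ranges of $\tau$ and $y$ small enough that $P<0$ on both faces $w=\pm w_0$. Solutions can then leave before $\tau_+$ only through $w=-w_0$.

Since $P_{y_1}>0$ and $Y_w\ge0$, system (3) preserves the componentwise order in $(w,y_1)$, and so does its variational equation. Subscripts $\pm$ denote values at $\tau_\pm$.

At a folded saddle, fix $w_\pm$ near the values on the canard. In case (a), also fix $y_j$ for $j\ge2$. Now vary the initial value of $y_1$.

Above its canard value, the slow orbit stays on the lower sheet until $\tau_+$, so the solution ends above $w_+$ for small $\epsilon$. Below that value, the slow orbit meets the fold and the solution leaves the box. By monotonicity, exactly one initial value gives $w(\tau_+)=w_+$, and it tends to the canard value.

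The limiting path follows the separatrix to the saddle. It cannot enter the lower sheet afterwards, since it could not leave that sheet again. So it is the canard.

In case (a), put $\rho(\tau)=\exp\big(-\epsilon^{-1}\int_{\tau_-}^\tau P_w\big)$. The variational equation gives
$$\Big(\int_{\tau_-}^{\tau_+}\rho P_y\,d\tau\Big)\delta y=\epsilon\big(\rho(\tau_+)\delta w_+-\delta w_-\big).$$
Along the canard, $P_w$ is negative before the saddle and positive after it. So $\epsilon\log\rho$ converges uniformly to a function with a unique maximum at the saddle. Dividing by $\int\rho$, we get
$$P_y(\text{saddle})\,\delta y=o(1)\,(|\delta y|+|\delta w_-|+|\delta w_+|).$$
The equation $P_y\,\delta y=0$ describes the tangent space of the set of canard values of $y$. This is the required $C^1$ convergence.

In case (b), let $\xi^w$ and $\xi^y$ be the variations with initial values $(1,0)$ and $(0,1)$. Shortly after $\tau_-$, normal hyperbolicity shows that $\xi^w\to0$, while $\xi^y$ tends to a vector with positive components. By order preservation, $0\le\xi^w\le o(1)\,\xi^y$ from then on.

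The $y$-component of $\xi^y$ stays bounded below, and $P_w>0$ near $\tau_+$. So the $w$-component of $\xi^y(\tau_+)$ tends to infinity. It follows that
$$\delta y_-=o(1)(|\delta w_-|+|\delta w_+|).$$
The substitution $(w,\tau)\mapsto(-w,-\tau)$ preserves the form of (3), and gives the same estimate for $\delta y_+$.

### A.4. Folded nodes

Use the same box. Fix $y_-$ and $y_+$ on orbits of the incoming and outgoing funnels, and vary $w_-$. The solutions that stay in the box correspond to an interval of values of $w_-$. On this interval $y(\tau_+)$ is strictly increasing.

A slow orbit that is on the lower sheet at some $\tau\le0$ remains on it and passes above the strong orbit of the node. It therefore ends with $y>y_+$. This is the limiting behavior when $w_-=w_0$.

At the other end of the interval, the solution reaches $w=-w_0$ exactly at $\tau_+$. Its limit cannot visit the lower sheet before the node. So the limit follows the incoming funnel orbit to the node, continues on the lower sheet, and falls from the fold at $\tau_+$. There $y<y_+$.

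Thus, for small $\epsilon$, exactly one $w_-$ gives $y(\tau_+)=y_+$. The limit of this solution also cannot visit the lower sheet before the node, so it is the prescribed pair of funnel orbits. We use $(y_-,y_+)$ as parameters.

For a variation, $e^{-\int Y_y}\delta y$ has no interior positive maximum or negative minimum. Indeed, at a critical point $\delta w=0$, and then $d(\delta w)/d\tau$ has the sign of $\delta y$. Hence
$$|\delta y|\le C(|\delta y_-|+|\delta y_+|).$$
By the mean value theorem and $Y_w>0$, the component $\delta w$ obeys a bound of the same form at some point of each fixed subinterval.

Near $\tau_+$ we have $P_w<0$, so the equation for $\delta w$ gives
$$\delta w_+=-(P_y/P_w)\,\delta y_++o(1)\,(|\delta y_-|+|\delta y_+|).$$
The same argument backward in time applies at $\tau_-$. Thus the end points converge in $C^1$ to the points of the two sheets with coordinates $y_-$ and $y_+$. This completes the proof of Proposition 5.3. ∎
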